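# COLOR MAGNETISM AND THE SLOPES OF NUCLEON STRUCTURE FUNCTION RATIOS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light-cone quark model calculations have found that color magnetism gives the wrong slope to $F_2^n/F_2^p$ and to $A_1^p$. We show that the mean slopes have the observed signs when the quark forces enter the light-cone Hamiltonian as true two-body terms. The wave function then carries an interaction-dependent phase, which a kinematic transcription to the light cone omits. This phase yields a sum rule for the quark momentum fractions, valid to second order in the quark velocity for any strength of the spin force. To first order in the spin force we prove that $u$ quarks carry more momentum than the $d$ quark. The proof covers every nonnegative decreasing radial profile of the force and a class of confining potentials that includes the linear one. For oscillator confinement and a contact force, $\langle x\rangle_u-\langle x\rangle_d=7(M_\Delta-M_N)/96m$, while the Bakamjian–Thomas transcription gives $-6(M_\Delta-M_N)/96m$. The mean slopes of $F_2^n/F_2^p$, $A_1^p$ and $A_1^n$ are in the ratio $-30:32:27$. Repulsion in vector quark pairs acts in the same direction as attraction in scalar pairs.

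## I. Introduction

In the constituent quark model the splitting $\delta M=M_\Delta-M_N$ comes from color magnetism, which attracts quark pairs of spin 0 and repels those of spin 1.$^1$ Close, Carlitz, and Close and Thomas argued that the same force makes $F_2^n/F_2^p$ fall with $x$, because a lighter spectator pair leaves more momentum to the struck quark.$^2$ Their argument treats the pair as a particle and does not solve a three-quark problem with the Pauli principle.

Calculations with three-quark wave functions have contradicted it. Weber$^3$ transcribed the hyperfine-mixed nucleon to the light cone and found the wrong slope for both $F_2^n/F_2^p$ and $A_1^p$. He concluded that the data need scalar attraction with at most a weak vector repulsion, and he modeled this by a fitted deformation. Pasquini, Traini and Boffi$^4$ confirmed the failure for $F_2^n/F_2^p$ and extended it to Goldstone-boson exchange. With another prescription for the boost, Dziembowski, Martoff and Zyla$^5$ reported agreement with the data.

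Isgur$^6$ observed that the spin force raises the energy of the $u$ quarks and assumed that this hardens their distribution. Signal$^7$ later stressed that the sign of the distortion had not been derived. Faddeev and basis light-front calculations do give a softer $d$ quark,$^8$ but for specific interactions and by numerical means.

Refs. 3 and 4 pass from the rest frame to the light cone by a kinematic change of variables. The standard form of such a map is the Bakamjian–Thomas (BT) construction.$^9$ For three bodies it violates cluster separability, which can be restored by an interaction-dependent unitary transformation.$^{10}$ Keister and Polyzou found its effect on model form factors to be unobservable at nuclear scales, though larger at quark scales.$^{11}$ We find that in the valence distributions it is of the same order as the whole $SU(6)$ breaking, however slowly the quarks move.

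Let $D=\langle x\rangle_u-\langle x\rangle_d$, where each average refers to one quark of mass $m$ in the proton. Our main result is

$$D=C_1\,\frac{\delta M}{6m},\qquad C_1>\frac{2\nu-1}{2(2+\nu)}\ge 0 .\tag{1}$$

It holds for the confining potentials $r^\nu$ with $\frac12\le\nu\le2$, and for the larger class defined in Section II. For the oscillator with a contact force, $C_1=7/16$, while the BT map gives $-3/8$.

Eq. (1) is the leading term in the quark velocity $v$ and in the spin force. These two expansions are made by ordinary perturbation theory. The bound on $C_1$ involves no further approximation, and in particular no truncation of the three-quark basis.

Section II sets up the model and Section III constructs its wave function. The sum rule and the slopes are derived in Section IV. Section V proves Eq. (1), and Section VI compares with data and states the limits of the result.

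## II. Light-Cone Quark Model With Pair Forces

Three quarks interact through a confining potential and a spin force,

$$V_{ij}=U(r_{ij})+f(r_{ij})\,\mathbf S_i\cdot\mathbf S_j .\tag{2}$$

An isolated pair has the squared mass $4(m^2+\mathbf q^2)+4mV_{ij}$. Here $\mathbf r_{ij}$ is conjugate to the momentum $\mathbf q$ in the pair rest frame, and the spins are Melosh rotated$^{12}$ to that frame. Adding $V_{ij}$ to the mass instead of its square would change only terms of higher order than we need.

Suppose the forces on one quark are switched off. Cluster separability then requires the light-cone Hamiltonian to be that of a free quark plus that of an isolated pair. Without three-body forces this fixes it:$^{13}$

$$P^-=\sum_i\frac{m^2+\mathbf p_{iT}^2}{p_i^+}+\sum_{i<j}\frac{4mV_{ij}}{p_i^++p_j^+}.\tag{3}$$

With $x_i=p_i^+/P^+$ and $\mathbf k_{iT}=\mathbf p_{iT}-x_i\mathbf P_T$, the mass operator is

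$$M^2=\sum_i\frac{m^2+\mathbf k_{iT}^2}{x_i}+\sum_{i<j}\frac{4mV_{ij}}{x_i+x_j}.\tag{4}$$

The pair momentum is given by

$$\xi=\frac{x_i}{x_i+x_j},\qquad \mathbf q_T=\mathbf k_{iT}-\xi(\mathbf k_{iT}+\mathbf k_{jT}),\qquad q_z=(2\xi-1)\sqrt{m^2+\mathbf q^2}.\tag{5}$$

As in ref. 3 we use one-body currents, so the parton distributions are the probability distributions of the $x_i$. This is consistent with Eq. (3), in which a noninteracting quark keeps its free current whatever the other two do.

The BT map instead takes a rotationally invariant wave function of rest-frame momenta $\mathbf k_i$ and sets

$$x_i=\frac{\omega_i+k_{iz}}{\omega_1+\omega_2+\omega_3},\qquad \omega_i=\sqrt{m^2+\mathbf k_i^2}.\tag{6}$$

Sections III and IV apply to any central potentials that bind the quarks. The inequalities of Section V use three conditions.

**(A)** $U$ is not constant, and $dU/ds$ is completely monotone in $s=r^2$. That is, $(-d/ds)^l\,dU/ds\ge0$ for all $l\ge0$.

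**(B)** $rU'-\nu U$ is nondecreasing for some $\nu$ with $\frac12\le\nu\le2$.

**(C)** $f$ is smooth, bounded, nonnegative, nonincreasing and not identically zero. We also admit the contact force of color magnetism, a positive multiple of $\delta^3(\mathbf r)$, as a limit of Gaussians in first order.

Conditions (A) and (B) hold for $r^\nu$ and for positive sums of powers between $\nu$ and 2. They also hold, with $\nu=\frac12$, for the smeared Cornell potential $U=br-c/\sqrt{r^2+r_0^2}$ when $0\le c\le 3br_0^2$. Indeed, with $t=r/r_0$,

$$U'+2rU''=b-\frac{3c}{r_0^2}\,\frac{t(t^2-1)}{(t^2+1)^{5/2}} .$$

The last fraction is largest at $t^2=(7+\sqrt{41})/4$, where it equals $0.109<1/9$. The typical values $b=0.09$ GeV$^2$ and $c=0.26$ are covered for $r_0\ge0.2$ fm.

## III. Light-Cone Nucleon Wave Function

We count momenta as $mv$, distances as $1/mv$, and both terms of Eq. (2) as $mv^2$. Define $k_{iz}=3mx_i-m$, so that $\sum_i\mathbf k_i=0$, and normalize states with the flat measure in the $\mathbf k_i$. Eq. (4) then reads, without approximation,

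$$h\equiv\frac{M^2-9m^2}{6m}=\sum_i\frac{\mathbf k_i^2}{2(m+k_{iz})}+\sum_{i<j}\frac{V_{ij}}{1+Q_z/2m}.\tag{7}$$

For each pair we write $\mathbf Q=\mathbf k_i+\mathbf k_j$ and $\mathbf p=(\mathbf k_i-\mathbf k_j)/2$. Since $\xi=\frac12+p_z/(2m+Q_z)$, Eq. (5) gives

$$\mathbf q=\mathbf p-\frac{p_z}{2m}\,\mathbf Q+O(mv^3).\tag{8}$$

From now on $\mathbf r_i$ denotes the variable conjugate to $\mathbf k_i$, and $\mathbf r=\mathbf r_i-\mathbf r_j$ has third component $z$. By Eq. (8), the variable conjugate to $\mathbf q$ is $\mathbf r+\hat{\mathbf z}\,(\mathbf Q\cdot\mathbf r)/2m$. To this order the Jacobian depends only on $\mathbf Q$ and commutes with $V$. A central potential therefore gains the term

$$(\mathbf Q\cdot\mathbf r)\,\partial_zV/2m=z\,\mathbf Q\cdot\nabla V/2m .$$

We refer the spins to the three-quark rest frame. To first order a Melosh rotation has the angle $\hat{\mathbf z}\times\mathbf k_T/m$. Because $\mathbf k_i-\mathbf p=\mathbf k_j+\mathbf p=\mathbf Q/2$, the pair frame and the three-quark frame differ by the same rotation for both spins. This leaves $\mathbf S_i\cdot\mathbf S_j$ unchanged.

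With $T_i=\mathbf k_i^2/2m$ and $T=\sum_iT_i$, we thus have $h=H+H_1+O(mv^4)$, where

$$H=T+\sum_{i<j}V_{ij},\qquad H_1=-\sum_i\frac{k_{iz}T_i}{m}-\sum_{i<j}\frac{Q_zV_{ij}-z\,\mathbf Q\cdot\nabla V_{ij}}{2m}.\tag{9}$$

The term $H_1$ can be removed in closed form. Let $Z=(z_1+z_2+z_3)/3$ and $\zeta_i=z_i-Z$, and define

$$K=\frac12\sum_i\{\zeta_i,\epsilon_i\},\qquad \epsilon_i=T_i+\frac12\sum_{j\ne i}V_{ij}.\tag{10}$$

This first moment of the energy is of order $v$. It is familiar from the weakly relativistic boost generator.$^{14}$

In computing $i[H,K]$ we may replace $\zeta_i$ by $z_i$. This adds $\{Z,H\}/2$ to $K$, and its commutator with $H$ vanishes at zero total momentum. With $Z_{ij}=(z_i+z_j)/2$, the potential part of $K$ becomes $\sum Z_{ij}V_{ij}$. We also use

$$\{z_i,T_i\}+\{z_j,T_j\}=\{Z_{ij},\,\mathbf Q^2/4m+\mathbf p^2/m\}+\{z,\mathbf Q\cdot\mathbf p\}/2m .$$

The required commutators are

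$$\begin{aligned}
i[T,\tfrac12\{z_i,T_i\}]&=k_{iz}T_i/m,\\
i[T,Z_{ij}V_{ij}]&=Q_zV_{ij}/2m+Z_{ij}\,i[T,V_{ij}],\\
i[V_{ij},\tfrac12\{z_i,T_i\}+\tfrac12\{z_j,T_j\}]&=-Z_{ij}\,i[T,V_{ij}]-z\,\mathbf Q\cdot\nabla V_{ij}/2m .
\end{aligned}\tag{11}$$

There remains $B=\sum Z_{kl}\,i[V_{ij},V_{kl}]$, summed over distinct pairs $ij$ and $kl$. It depends on relative positions and spins only, and it is quadratic in $f$. Adding all terms gives $i[H,K]=B-H_1$, so that

$$h=e^{iK}(H+B)e^{-iK}+O(mv^4).\tag{12}$$

Through relative order $v$, the light-cone wave function is $e^{iK}\Psi$, where $\Psi$ is an eigenfunction of $H+B$.

To first order in $f$ we have $B=0$, and $h$ is unitarily equivalent to the rotationally invariant $H$. Rotational symmetry therefore demands no three-body force at the order of Eq. (1).

## IV. Structure Functions

Let quarks 1 and 2 be the $u$ quarks and quark 3 the $d$ quark. The nucleon eigenstate of $H$ has energy $E$ and orbital angular momentum $L=0$. Up to terms of order $mv^3$,

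$$e^{-iK}k_{iz}e^{iK}=k_{iz}+\frac{\partial K}{\partial z_i}
=k_{iz}+\epsilon_i-\frac H3+\sum_{j\ne i}\Big(\zeta_i-\frac{z_i-z_j}{2}\Big)\frac{\partial V_{ij}}{\partial z_i}.\tag{13}$$

The first term has zero mean in $\Psi$, because $k_{iz}=im[H+B,\zeta_i]$. The other terms are already of order $mv^2$ and can be averaged in the eigenstate of $H$. In that state $\langle[H,\zeta_ik_{iz}]\rangle=0$, which together with isotropy gives

$$\sum_{j\ne i}\Big\langle\zeta_i\frac{\partial V_{ij}}{\partial z_i}\Big\rangle=\frac{\langle k_{iz}^2\rangle}{m}=\frac23\langle T_i\rangle .\tag{14}$$

Isotropy also gives $\langle z\,\partial_zV\rangle=\langle rV'\rangle/3$. Expanding $(3x_i)^n=(1+k_{iz}/m)^n$ at fixed $n>0$, we obtain the sum rule

$$3^n\langle x_i^n\rangle=1+\frac nm\Big[\frac{n+4}{3}\langle T_i\rangle+\sum_{j\ne i}\langle\tilde V_{ij}\rangle-\frac E3\Big]+O(v^3),\qquad \tilde V\equiv\frac V2-\frac{rV'}{6}.\tag{15}$$

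It holds to all orders in the spin force. The BT map (6) gives instead

$$3^n\langle x_i^n\rangle_{\rm BT}=1+\frac nm\Big[\frac{n+2}{3}\langle T_i\rangle-\frac{\langle T\rangle}3\Big]+O(v^3).\tag{16}$$

Eq. (15) passes three checks at $n=1$.

1. The virial theorem makes the three fractions add up to 1.
2. For a Coulomb potential the kinetic and pair contributions are $\frac53T_i$ and $2\tilde V=\frac43V$. These agree with the momenta of the electron and of the field in a hydrogen-like atom.$^{15}$ Eq. (3) shares the field part equally between the two constituents.
3. Put a free quark at rest beside a bound pair of mass $2m+E$. Its exact momentum fraction is $m/(3m+E)\simeq\frac13-E/9m$, as Eq. (15) says. Eq. (16) gives $\frac13-\langle T\rangle/9m$. For $E<0$ the BT shift has the wrong sign.

We next relate the slopes to $D$, to first order in $f$. For this step we use the fully symmetrized state and probe quark 3. At $f=0$ we have $\Psi=\phi\chi$, where $\phi$ is the symmetric orbital ground state and $\chi$ is the $SU(6)$ spin-flavor state.

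Let $\Sigma$ project on a flavor and a spin direction $\pm z$ of quark 3. The Melosh rotation adds to $\sigma_{3z}$ a term proportional to $\boldsymbol\sigma_{3T}\cdot\mathbf k_{3T}/m$. Its product with $k_{3z}$ averages to zero for $L=0$, so it does not affect $\langle\Sigma\,(x_3-\frac13)\rangle$ at order $v^2$.

The part of $e^{iK}\Psi$ linear in $f$ is a sum over pairs of orbital functions times $\mathbf S_i\cdot\mathbf S_j\chi$. The pairs 13 and 23 give equal orbital matrix elements, and

$$(\mathbf S_1+\mathbf S_2)\cdot\mathbf S_3\,\chi=(-\tfrac34-\mathbf S_1\cdot\mathbf S_2)\chi .$$

Hence $\langle\Sigma\,(x_3-\frac13)\rangle=\langle\chi|\Sigma(\beta_0+\beta_1\Pi)|\chi\rangle$. Here $\Pi$ projects on spectator spin 0, and $\beta_0,\beta_1$ do not depend on $\Sigma$. Summing over $\Sigma$ gives $\beta_0=-\beta_1/2$.

In $\chi$, scalar spectators accompany $u^\uparrow$ with weight $\frac32$. Vector spectators accompany $u^\uparrow,u^\downarrow,d^\uparrow,d^\downarrow$ with weights $\frac16,\frac13,\frac13,\frac23$, as in refs. 2 and 6. It follows that $\beta_1=4D/3$ and

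$$\int dx\,(x-\tfrac13)\,\{u,\ d,\ \Delta u,\ \Delta d\}=\{\tfrac23,\ -\tfrac23,\ \tfrac{10}9,\ \tfrac29\}\,D.\tag{17}$$

The observables are

$$\frac{F_2^n}{F_2^p}=\frac{u+4d}{4u+d},\qquad A_1^p=\frac{4\Delta u+\Delta d}{4u+d},\qquad A_1^n=\frac{\Delta u+4\Delta d}{u+4d}.$$

Each has the form $N(x)/W(x)$. We define its **mean slope** as the slope of the least-squares straight line with weight $W$,

$$s=\frac{\int(x-\bar x)N\,dx}{\int(x-\bar x)^2W\,dx},\qquad \bar x=\frac{\int xW\,dx}{\int W\,dx}.$$

To leading order the denominator of $s$ is $\sigma^2\int W\,dx$, with $\sigma^2=2\langle T_i\rangle/27m$. The integrals of $u,d,\Delta u,\Delta d$ are $2,1,\frac43,-\frac13$. Eq. (17) then gives

$$s\Big[\frac{F_2^n}{F_2^p}\Big]=-\frac{10}{27}\frac D{\sigma^2},\qquad s[A_1^p]=\frac{32}{81}\frac D{\sigma^2},\qquad s[A_1^n]=\frac13\frac D{\sigma^2}.\tag{18}$$

All three signs are decided by the sign of $D$.

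## V. Momentum Fractions With Color Magnetism

Let $\mathcal U=\sum_{i<j}U(r_{ij})$. The spin-independent Hamiltonian $H_0=T+\mathcal U$ has a ground state $\phi>0$ of energy $E_0$. Let $G$ be the inverse of $H_0-E_0$ on the orthogonal complement of $\phi$, with $G\phi=0$. Taking averages in $\phi$, we set

$$F=\langle f_{12}\rangle,\qquad \eta=-\langle rf'\rangle/F .$$

Then $\delta M=\frac32F$. A constant $f$ has $\eta=0$ and the contact force has $\eta=3$.

For an orbital operator $O$, define the response

$$R[O]=\frac d{dt}\langle f_{12}\rangle_{H_0+tO}\Big|_{t=0}=-2\langle f_{12}\phi|G|O\phi\rangle .\tag{19}$$

The last expression is symmetric, so $R[O]$ is also the first-order change of $\langle O\rangle$ caused by the perturbation $f_{12}$.

Return to the labeling $uud$. The mean of $\mathbf S_i\cdot\mathbf S_j$ is $\frac14$ for the $uu$ pair and $-\frac12$ for each $ud$ pair. On orbital observables the spin force thus acts as $\frac34f_{12}-\frac12\sum f_{ij}$. The symmetric second term does not distinguish $u$ from $d$. Subtracting Eq. (15) for quark 3 from that for quark 1 gives

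$$3^n\big[\langle x^n\rangle_u-\langle x^n\rangle_d\big]=n\,C_n\,\frac{\delta M}{2m},\tag{20}$$

$$C_n=\frac12+\frac\eta6+\frac{n+4}{3}\frac{R[T_1-T_3]}F+\frac{R[\tilde U_{12}-\tilde U_{23}]}F .\tag{21}$$

Eq. (16) gives Eq. (20) with $C_n^{\rm BT}=(n+2)R[T_1-T_3]/3F$.

Two identities follow from scaling. Multiplying $H_0$ by a constant leaves $\phi$ unchanged. The Hamiltonian $e^{-2t}T+\sum U(e^tr_{ij})$ has a dilated ground state, in which the mean of $f$ is $\langle f(e^{-t}r)\rangle$. Therefore

$$R[T]+R[\mathcal U]=0,\qquad -2R[T]+R\Big[\sum r_{ij}U'_{ij}\Big]=\eta F.\tag{22}$$

Since $R[T_1]=R[T_2]$, we also have

$$R[T_1-T_3]=\tfrac12R[T]-\tfrac32R[T_3].\tag{23}$$

We use the Jacobi variables $\boldsymbol\rho=(\mathbf r_1-\mathbf r_2)/\sqrt2$ and $\boldsymbol\lambda=(\mathbf r_1+\mathbf r_2-2\mathbf r_3)/\sqrt6$. In these, $T_3=\mathbf p_\lambda^2/3m$.

### A. Oscillator confinement

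For $U\propto r^2$, Eq. (22) gives $R[\mathcal U]=-R[T]=\eta F/4$. The $\rho$ and $\lambda$ motions decouple, so $R[T_3]=R[\lambda^2]=0$. Parity in $\boldsymbol\lambda$ gives $R[\boldsymbol\rho\cdot\boldsymbol\lambda]=0$.

Now $r_{12}^2=2\rho^2$, while $r_{13}^2$ and $r_{23}^2$ equal $\frac12\rho^2+\frac32\lambda^2\pm\sqrt3\,\boldsymbol\rho\cdot\boldsymbol\lambda$. Thus $R[U_{13}]=R[U_{23}]=\frac14R[U_{12}]$, and

$$R[T_1-T_3]=-\eta F/8,\qquad R[U_{12}-U_{23}]=\eta F/8 .$$

With $\tilde U=U/6$ we find, for every profile $f$,

$$C_n=\frac12-\frac{(2n-1)\eta}{48},\qquad C_n^{\rm BT}=-\frac{(n+2)\eta}{24}.\tag{24}$$

All oscillator shells are included. The contact force gives $C_1=7/16$ and $C_1^{\rm BT}=-3/8$.

### B. General confinement

Assume (A)–(C). Let $g(r)$ be nondecreasing and polynomially bounded. We shall prove

$$R[g_{ij}]\ge0\ \text{ for every pair},\qquad R[T_3]\le0,\qquad 0\le\eta\le3,\tag{25}$$

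$$R[g_{12}-g_{23}]\ge0 .\tag{26}$$

It suffices to treat smooth $f$. The contact limit follows because $\phi$ and the functions $GO\phi$ that occur are continuous and decay rapidly.

For Eq. (25) we borrow the Gaussian-mixture method used for random surfaces.$^{16}$ Write ground-state averages as Euclidean path integrals with time step $\tau$ and a fixed isotropic Gaussian at both ends. A path $X$ is a finite list of vectors $\boldsymbol\rho_l,\boldsymbol\lambda_l$.

By (A), $e^{-\tau U}$ is completely monotone in $r^2$. Bernstein's theorem$^{17}$ then gives a positive measure $\mu$ on $[0,\infty)$ such that

$$e^{-\tau U(r)}=\int e^{-ar^2/2}\,d\mu(a).$$

Introduce one variable $a_e$ for each pair and each time slice. Write the corresponding separation as $\ell_eX$, where $\ell_e$ is a list of real coefficients. At fixed $a$, the three Cartesian components of $X$ are independent centered Gaussians with inverse covariance

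$$A(a)=A_0+\sum_ea_e\,\ell_e\ell_e^{\,t}.$$

The positive definite matrix $A_0$ contains the kinetic and end terms.

The variables $a$ have a density proportional to $(\det A)^{-3/2}$ with respect to $\prod_ed\mu(a_e)$, and

$$\frac{\partial^2}{\partial a_e\,\partial a_{e'}}\ln(\det A)^{-3/2}=\frac32\,(\ell_e^{\,t}A^{-1}\ell_{e'})^2\ge0 .$$

The FKG inequality$^{18}$ applies to any positive density, relative to a product measure, whose logarithm has nonnegative mixed second derivatives. It states that two functions nondecreasing in every variable have nonnegative covariance.

We claim that for any two linear combinations $\ell X$ and $\ell'X$,

$${\rm Cov}\big(f(|\ell X|),\,g(|\ell'X|)\big)\le0.\tag{27}$$

The covariance is the mean of the covariance at fixed $a$, plus the covariance of the means at fixed $a$.

At fixed $a$, $\ell'X$ is a multiple of $\ell X$ plus an independent isotropic Gaussian. A noncentral $\chi^2$ variable increases stochastically with its noncentrality, so the mean of $g$ given $\ell X$ is nondecreasing in $|\ell X|$. Its covariance with the nonincreasing $f(|\ell X|)$ is therefore at most zero.

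Next, each variance $\ell^tA^{-1}\ell$ is nonincreasing in every $a_e$. The mean of $f$ is thus nondecreasing in $a$, and that of $g$ is nonincreasing. By FKG their covariance is also at most zero. This proves Eq. (27).

For bounded $g$, Eq. (27) passes to the ground state on letting $\tau\to0$ and then the total time tend to infinity. Truncation extends it to polynomially bounded $g$. Eq. (19) then gives the first part of Eq. (25):

$$R[g_{ij}]=-2\int_0^\infty dt\ {\rm Cov}\big(f_{12}(0),g_{ij}(t)\big)\ge0 .$$

For the second part, let the $\lambda$ motion have its own mass $m_\lambda$. At finite $\tau$, Eq. (27) gives

$$\frac{\partial\langle f_{12}\rangle}{\partial m_\lambda}=-\frac1{2\tau}\sum_l{\rm Cov}\big(f_{12}(0),|\boldsymbol\lambda_{l+1}-\boldsymbol\lambda_l|^2\big)\ge0$$

for all $m_\lambda>0$. Monotonicity survives both limits. Adding $tT_3$ with $t>0$ lowers $m_\lambda$, so $R[T_3]\le0$.

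For the third part, the density $\varrho$ of $\mathbf r_{12}$ is a limit of mixtures of centered isotropic Gaussians. It is therefore radially nonincreasing. For $t\ge0$,

$$F\le\langle f(e^{-t}r)\rangle=e^{3t}\int f(r)\varrho(e^tr)\,d^3r\le e^{3t}F .$$

Differentiating at $t=0$ gives $0\le\eta\le3$.

To prove Eq. (26), put $w=G(g_{12}-g_{23})\phi$. It depends only on the three distances and is odd under the exchange of quarks 1 and 3. It therefore vanishes on the boundary of $\Omega=\{r_{12}>r_{23}\}$. In $\Omega$,

$$(H_0-E_0)w=(g_{12}-g_{23})\phi\ge0 .$$

Let $w_-$ equal $\min(w,0)$ in $\Omega$ and zero outside. Integration by parts gives

$$\langle w_-|H_0-E_0|w_-\rangle=\int_\Omega w_-(g_{12}-g_{23})\phi\le0 .$$

By the variational principle $w_-$ is a multiple of $\phi$. It vanishes outside $\Omega$, so it is zero. Thus $w\ge0$ in $\Omega$, and

$$R[g_{12}-g_{23}]=2\int_\Omega(f_{23}-f_{12})\,\phi\,w\ge0 .$$

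If $g$ is strictly increasing, the strong maximum principle gives $w>0$ throughout $\Omega$, including its points with $r_{23}=0$. The inequality is then strict for every nonconstant $f$ and for the contact force.

We can now bound Eq. (21). By Eq. (22), condition (B) and Eq. (25),

$$-(2+\nu)R[T]=\eta F-R\Big[\sum(r_{ij}U'_{ij}-\nu U_{ij})\Big]\le\eta F .$$

Together with Eq. (23) and $R[T_3]\le0$, this gives

$$R[T_1-T_3]\ge-\frac{\eta F}{2(2+\nu)}.\tag{28}$$

Condition (A) implies $U'>0$ and $rU''\le U'$. Hence $\tilde U'=U'/3-rU''/6\ge U'/6>0$, and Eq. (26) applies to $g=\tilde U$. We conclude that

$$C_n\ \ge\ \frac12-\frac{(n+2-\nu)\,\eta}{6(2+\nu)}\ \ge\ \frac{2\nu-n}{2(2+\nu)} .\tag{29}$$

The first inequality is strict if $f$ is not constant, and the second is strict if it is. Thus **$C_n>0$ for all $0<n\le2\nu$**, and the case $n=1$ is Eq. (1). For linear confinement, $C_1>1/6$ and $C_2>0$.

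The same inequalities bound the term that the BT map leaves out. For every $n$,

$$C_n-C_n^{\rm BT}\ \ge\ \frac12+\frac{\nu\eta}{6(2+\nu)} .\tag{30}$$

## VI. Discussion of Results and Conclusion

By Eqs. (18) and (29), color magnetism gives $F_2^n/F_2^p$ a negative mean slope, and $A_1^p$ and $A_1^n$ positive ones.

Eq. (21) shows why earlier work disagreed. The spin force draws the $d$ quark inward and raises its kinetic energy. This is the only effect that Eq. (16) retains, and it has the sign found in refs. 3 and 4. The force also raises the interaction energy of the $u$ quarks, as anticipated in refs. 2 and 6. Eq. (29) shows that the interaction terms prevail in the mean momentum fraction.

In first order only $f$, the difference of the potentials in vector and scalar pairs, breaks $SU(6)$. Vector repulsion and scalar attraction of the same shape therefore have the same effect. The mean slopes give no reason to remove the repulsion.

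As an illustration, take oscillator confinement, a contact force and $\delta M=0.293$ GeV. We use $m=0.33$ GeV and $\phi\propto\exp[-\alpha^2(\rho^2+\lambda^2)/2]$ with $\alpha=0.32$ GeV, as in ref. 3. Then $\sigma^2=\alpha^2/27m^2$, and Eqs. (18), (20) and (24) give:

| | $D$ | $s[F_2^n/F_2^p]$ | $s[A_1^p]$ | $s[A_1^n]$ |
|---|---|---|---|---|
| Pair forces, Eq. (3) | $+0.065$ | $-0.69$ | $+0.73$ | $+0.62$ |
| BT map, Eq. (6) | $-0.055$ | $+0.59$ | $-0.63$ | $-0.53$ |

The range of the spin force matters little, since for the oscillator $7/16\le C_1\le1/2$ for all profiles obeying (C).

A global fit$^{19}$ at 4 GeV$^2$ has $\int xu_v\,dx=0.2971(39)$ and $\int xd_v\,dx=0.1174(50)$. Normalizing their sum to 1 cancels the common nonsinglet evolution factor. With the errors treated as independent, this gives $D=0.075(14)$. Our value contains no parameter fitted to deep inelastic data.

The result has four limits.

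1. Light constituent quarks are not slow, and we have not bounded the higher orders in $v$ or in $f$. The closeness to the data may be partly accidental.
2. We determine low moments and mean slopes, and not the limit $x\to1$. For the contact force Eq. (24) gives $C_n=(9-2n)/16$, which is negative for $n\ge5$. At this order $F_2^n/F_2^p$ therefore does not fall everywhere, and the large-$x$ discrepancy of ref. 4 is not settled.
3. Confinement is taken to be a two-body force. If it is instead left in BT form, $U$ drops out of $K$. The last term of Eq. (13) then averages to zero in first order, being odd under $i\leftrightarrow j$. One finds $C_1=\frac12+R[T_1-T_3]/F$. By Eq. (28) this is still nonnegative for $\nu\ge1$, but for the oscillator with a contact force it is only $1/8$.
4. An unsmeared Coulomb term is covered by Eqs. (15) and (21), but not by the bound (29).

Within these limits, the wrong mean slopes attributed to color magnetism come from the kinematic transcription to the light cone. With two-body forces entered as in Eq. (3), the force that makes the $\Delta$ heavier than the nucleon also gives the $u$ quarks the larger momentum fraction.
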